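# Finitistic reducibility of Ramsey-type theorems in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Friedman's free set and thin set theorems and the rainbow Ramsey theorem, with the exponent universally quantified, are $\forall\Pi^0_4$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$, and hence finitistically reducible. We classify all Ramsey-like statements given by finitely many forbidden patterns: each is either conservative in the same sense or implies $\mathsf I\Sigma^0_2$, and it is decidable which. For the achromatic Ramsey theorems, the threshold is given by the Fubini numbers. The conservation results rest on a canonization theorem for models of $\mathsf B\Sigma^0_2+\neg\mathsf I\Sigma^0_2$. Finally, the tree theorem for pairs and the Carlson–Simpson lemma for 1-variable words are $\Pi^1_1$-conservative over $\mathsf B\Sigma^0_2+\neg\mathsf I\Sigma^0_2$ but not over $\mathsf B\Sigma^0_2$. This answers two questions of Patey.

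## 1. Introduction

Which Ramsey-type principles imply more induction than the base theory provides? Over $\mathsf{RCA}_0^*$, when $\Sigma^0_1$-induction fails, many such principles hold exactly when they hold on a definable cut [KKY, FKK]. Sun [Sun] showed that cohesiveness instead implies $\Sigma^0_1$-induction. We study the corresponding question over $\mathsf{RCA}_0$, in every exponent.

### 1.1 The principles and earlier results

- $\mathsf{RT}^n_{k,\ell}$: every $f:[\mathbb N]^n\to k$ takes at most $\ell$ values on $[H]^n$ for some infinite $H$. The case $\ell=1$ is $\mathsf{RT}^n_k$. The achromatic Ramsey theorem $\mathsf{ART}$ is $\forall n\,\exists\ell\,\forall k\ \mathsf{RT}^n_{k,\ell}$.
- $\mathsf{FS}$: for all $n$ and $f:[\mathbb N]^n\to\mathbb N$ there is an infinite $H$ with $f(\bar x)\notin H\setminus\bar x$ for all $\bar x\in[H]^n$.
- $\mathsf{TS}^n$: every $f:[\mathbb N]^n\to\mathbb N$ omits a value on $[H]^n$ for some infinite $H$. We write $\mathsf{TS}$ for $\forall n\,\mathsf{TS}^n$.
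- $\mathsf{RRT}$: for all $n,b$, a colouring of $[\mathbb N]^n$ that uses each colour at most $b$ times is injective on $[H]^n$ for some infinite $H$.
- $\mathsf{TT}^2_2$: every 2-colouring of the comparable pairs of $2^{<\mathbb N}$ is constant on an order-isomorphic copy of $2^{<\mathbb N}$.
- $\mathsf{MTT}^2_2$: for finite $\Gamma$, every 2-colouring of the strong subtrees of $\Gamma^{<\mathbb N}$ of height 2 is constant within some infinite strong subtree.
- $\mathsf{CSL}^1_2$: for every 2-colouring of the 1-variable words over a finite alphabet, there is an infinite word $W$ in variables $x_0,x_1,\dots$, first occurring in this order, such that all $W[v]$ have the same colour. Here $v$ is a 1-variable word, and $W[v]$ is obtained by cutting $W$ before the first $x_{|v|}$ and substituting $v(i)$ for $x_i$.

Hirst [Hi] proved that $\mathsf{RT}^2_2$ implies $\mathsf B\Sigma^0_2$. It is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf I\Sigma^0_2$ [CJS] and does not imply $\mathsf I\Sigma^0_2$ [CSY]. Patey and Yokoyama [PY] proved that it is *finitistically reducible*, that is, $\Pi_2$-conservative over $\mathsf{PRA}$. Le Houérou, Patey and Yokoyama [LPY] obtained $\forall\Pi^0_4$-conservation over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$, and Hwang [Hw] recently obtained full $\Pi^1_1$-conservation.

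Patey [P2] proved the same $\Pi^1_1$-conservation for the Ordered Variable Word theorem. For $\mathsf{CSL}^1_2$ and its consequence $\mathsf{TT}^2_2$, Le Houérou and Patey [LP] proved $\forall\Pi^0_4$-conservation. Patey asked whether these two are $\Pi^1_1$-conservative as well [P2, Questions 4.1 and 4.2].

Much less was known in higher exponents. The statements $\mathsf{FS}$ and $\mathsf{TS}$ are unprovable in $\mathsf{ACA}_0$ (Friedman; see [CGHJ]). Wang [Wa] showed that $\mathsf{FS}$, $\mathsf{TS}$, $\mathsf{RRT}$ and $\mathsf{ART}$ do not imply $\mathsf{ACA}_0$. Cholak and Patey [CP] showed that $\forall k\,\mathsf{RT}^n_{k,\ell}$ has cone avoidance exactly when $\ell$ is at least the Catalan number $C_{n-1}$. Patey [P1] characterized cone avoidance for Ramsey-like statements. Miyata and Yokoyama [MY] showed that $\forall k\,\mathsf{RT}^n_{k,\ell}$ implies $\mathsf B\Sigma^0_{n+1}$ for fixed $n,\ell$. I know of no earlier finitistic reduction even for $\mathsf{TS}^3$.

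### 1.2 New results

Fix standard $n\ge2$ and $k$. A *pattern* is a colouring $[s]^n\to k$, where $s=\{0,\dots,s-1\}$ is standard. For finite sets $\mathcal V,\mathcal W$ of patterns, the *Ramsey-like statement* $\mathsf{RT}^n_k(\mathcal V,\mathcal W)$ says:

> If $f:[\mathbb N]^n\to k$ contains no order-preserving copy of a member of $\mathcal V$, then some infinite set contains no order-preserving copy of a member of $\mathcal W$.

These are the finitely presented statements of [P1].

The *type* $\operatorname{tp}(w)$ of a finite sequence of numbers records which of the relations $w_i\le w_j$ hold. The number of types of length $m$ is the Fubini number $\operatorname{Fub}(m)$. Its values for $m=1,2,\dots$ are $1,3,13,75,541,\dots$.

A *labelling* of $X\subseteq\mathbb N$ assigns a number to each pair of consecutive elements. For $x<y$ in $X$, let $\lambda(x,y)$ be the least label between $x$ and $y$. For $\bar x=\{x_1<\dots<x_m\}\subseteq X$, put
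$$\lambda(\bar x)=(\lambda(x_1,x_2),\dots,\lambda(x_{m-1},x_m)).$$

Let $\eta$ map the types of length $n-1$ into $k$. An *$\eta$-pattern* is a pattern of the form $\bar x\mapsto\eta(\operatorname{tp}\lambda(\bar x))$ for some labelling. Call $\mathsf{RT}^n_k(\mathcal V,\mathcal W)$ **tame** if, for every $\eta$, whenever $\mathcal W$ contains an $\eta$-pattern, so does $\mathcal V$. Tameness is decidable, because only the type of the sequence of labels matters.

Put
$$\mathsf T=\mathsf{WKL}_0+\mathsf B\Sigma^0_2+\mathsf{FS}+\mathsf{TS}+\mathsf{RRT}+\mathsf{ART}+\mathsf{RT}^2_2+\mathsf{TT}^2_2+\mathsf{MTT}^2_2+\mathsf{CSL}^1_2,$$
and let $\mathsf T^+$ be $\mathsf T$ together with all tame statements.

**Theorem A.** $\mathsf T^+$ is $\forall\Pi^0_4$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$. Hence it is $\forall\Pi^0_3$-conservative over $\mathsf{RCA}_0$ and finitistically reducible.

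**Theorem B.** For a Ramsey-like statement $\mathsf P$, the following are equivalent:

1. $\mathsf P$ is tame.
2. $\mathsf{RCA}_0+\mathsf P$ is finitistically reducible.
3. $\mathsf{RCA}_0+\mathsf P$ does not prove $\mathsf I\Sigma^0_2$.

For $k>\ell$, the statement $\mathsf{RT}^n_{k,\ell}$ has these properties if and only if $\ell\ge\operatorname{Fub}(n-1)$.

For example, $\mathsf{RT}^3_{4,3}$ is finitistically reducible. The statement $\mathsf{RT}^3_{3,2}$ implies $\mathsf I\Sigma^0_2$, although by [CP] it does not imply $\mathsf{ACA}_0$.

For a proper cut $I$ of a model $M$, write $I\to(I)^m_k$ if every $M$-finite colouring $[d]^m\to k$ with $d>I$ has an $M$-finite homogeneous set $L$ with $L\cap I$ cofinal in $I$. By overspill, it suffices that $L\cap I$ be homogeneous.

**Theorem C.** Let $(M,A)$, where $A\subseteq M$, be a countable model of $\mathsf B\Sigma_2(A)$ with a proper $\Sigma_2(A)$-definable cut $I_0$.

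1. There is $\mathcal S\ni A$ with $(M,\mathcal S)\models\mathsf T$. Consequently $\mathsf T$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2+\neg\mathsf I\Sigma^0_2$.
2. There is $\mathcal S\ni A$ with $(M,\mathcal S)\models\mathsf T^+$ if and only if $I_0\to(I_0)^m_k$ for all standard $m,k$.

Part 1 for $\mathsf{RT}^2_2$, combined with [CJS], recovers Hwang's theorem, which we do not use. The next result shows that Hwang's theorem extends neither to trees nor to thin sets for triples. It also shows that the level $\Pi^0_4$ in Theorem A and in [LP] is optimal.

**Theorem D.** There is a first-order $\Pi_5$ sentence, unprovable in $\mathsf I\Sigma_2$, that is provable in $\mathsf{RCA}_0+\mathsf{TT}^2_2$ and in $\mathsf{RCA}_0+\mathsf B\Sigma^0_2+\mathsf{TS}^3$. In particular, neither $\mathsf{TT}^2_2$ nor $\mathsf{CSL}^1_2$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$.

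The main new step is Lemma 4. Several surrounding ideas are borrowed. Placing the jumps of solutions in a model of $\mathsf{WKL}_0^*$ follows [Be, FKWY]. Counting a bounded collection of $\Sigma_1$ facts is a form of Shore blocking. The backward induction in Lemma 4 resembles the canonization lemma of [EHR] and Shelah's argument in [Sh]. Theorem D uses a pointwise definable model, as Sun does one level lower.

## 2. Tools

The theory $\mathsf{RCA}_0^*$ has $\Delta^0_1$-comprehension, bounded induction, exponentiation and $\mathsf B\Sigma^0_1$. Adding weak König's lemma gives $\mathsf{WKL}^*_0$, which also provides paths through infinite trees with an elementary bound on the branching. We use the following known facts.

**(F1)** The $\Delta^0_2$-definable sets of a model of $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$ form a model of $\mathsf{RCA}_0^*$ (see [FKWY]). Every countable model of $\mathsf{RCA}^*_0$ extends to a countable model of $\mathsf{WKL}^*_0$ with the same numbers [SS].

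**(F2)** If $(M,Z)\models\mathsf B\Sigma_2(Z)$ is countable, then every infinite $\Delta_1(Z)$ binary tree has a path $P$ with $(Z\oplus P)'\le_T Z'$ [Há].

**(F3)** Let $I$ be a proper $\Sigma^0_1$ cut in $(M,\mathcal X)\models\mathsf{RCA}_0^*$.

- There are an unbounded $D\in\mathcal X$ and $d\in M$ with $|D\cap[0,x)|<d$ for all $x$ (folklore; see [Sun]).
- If $X\subseteq I$ and both $X$ and $I\setminus X$ are $\Sigma^0_1$, then $X=L\cap I$ for an $M$-finite $L$ [CM].
- For standard $m,k$, we have $I\to(I)^m_k$ if and only if $(M,\mathcal X)\models\mathsf{RT}^m_k$ [KKY, Theorem 3]. So this relation does not depend on the choice of $I$.

**(F4)** $\mathsf{RCA}_0$ proves the finite Ramsey theorem and, by Shelah's proof [Sh], the Hales–Jewett theorem.

## 3. Labellings and $\Sigma^0_2$-induction

A labelling satisfies $\lambda(x,z)=\min(\lambda(x,y),\lambda(y,z))$ for $x<y<z$. Therefore $\lambda$ restricts to a labelling of any subset.

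For an infinite labelled set, put $\mu(x)=\min_{y>x}\lambda(x,y)$. This minimum exists by $\mathsf I\Sigma^0_1$. The $\Delta^0_2$ function $\mu$ is nondecreasing, and its values do not change on passing to an infinite subset. Call the labelling *divergent* if its labels are bounded and $\mu$ has no maximum. Infinite subsets inherit divergence.

**Lemma 1** ($\mathsf{RCA}_0$). Suppose $X$ has a divergent labelling and $w$ is a standard sequence. Then $\operatorname{tp}\lambda(\bar x)=\operatorname{tp}(w)$ for some $\bar x\subseteq X$.

*Proof.* An *$(h,r)$-grid* is a lexicographically increasing family $(x_a)_{a\in r^h}$ in $X$, together with *levels* $l_0<\dots<l_{h-1}$, such that $\lambda(x_a,x_b)=l_j$ whenever $a<b$ first differ at coordinate $j$.

We show by external induction on $h$ that, for every $r\ge2$, there are $(h,r)$-grids above any given number. The case $h=0$ is trivial. Assume the claim for $h$.

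Given $y\in X$, choose $y'>y$ in $X$ with $\mu(y')>\mu(y)$, and a grid $G$ above $y'$. Then $\lambda(y,\min G)=\mu(y)$ is smaller than all levels of $G$. By $\Sigma^0_1$-induction there are therefore arbitrarily long sequences $G_0<G_1<\cdots$ of $(h,r)$-grids, starting above any given number, in which $\lambda(\max G_{j-1},\min G_j)$ is smaller than all levels of $G_j$.

Colour $i<j$ by $\lambda(\max G_i,\min G_j)$ together with the levels of $G_j$. Since the labels are bounded, a long enough sequence has $r+1$ homogeneous indices. The last $r$ of these grids have the same levels, and the common value of $\lambda$ between them is smaller than these levels. So they form an $(h+1,r)$-grid.

Now let $w$ have length $m$ and entries below $h$. In an $(h,m+1)$-grid, start at the index $(0,\dots,0)$ and successively add 1 to coordinates $w_0,\dots,w_{m-1}$. The $m+1$ points visited have $\lambda$-sequence $(l_{w_0},\dots,l_{w_{m-1}})$. ∎

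**Lemma 2** ($\mathsf{RCA}_0$). If $\mathsf I\Sigma^0_2$ fails, then $\mathbb N$ has a divergent labelling for which the range of $\mu$ is a cofinal subset of a proper $\Sigma^0_2$ cut $J$.

*Proof.* Suppose $\exists u\forall v\,\psi(j,u,v)$, with $\psi$ bounded, holds at $0$, is preserved by successor, and fails at $b$. Let
$$J=\{j:\exists u\,\forall i\le j\,\exists u'\le u\,\forall v\ \psi(i,u',v)\}.$$
This is a $\Sigma^0_2$ cut omitting $b$. Let $u_s(j)$ be the least $u\le s$ such that $\forall i\le j\,\exists u'\le u\,\forall v\le s\ \psi(i,u',v)$, or $s+1$ if there is none. It is nondecreasing in $s$.

If $j\in J$, then $\sum_{i\le j}u_s(i)$ is bounded, so it is eventually constant by $\mathsf I\Sigma^0_1$. If $j\notin J$, then $u_s(j)$ is unbounded, by $\mathsf B\Sigma^0_1$.

Label $\{s,s+1\}$ by the least $j\le b$ with $u_s(j)\ne u_{s+1}(j)$, or by $b$ if there is none. For $j\in J$ we have $\mu(x)>j$ for all large $x$. For $j\notin J$ we have $\mu(x)\le j$ for all $x$. The complement of $J$ has no least element, so $\mu(x)\in J$ for all $x$. ∎

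## 4. The canonization theorem

We treat sets, strong subtrees and variable words together. A reader interested only in colourings of $[\mathbb N]^n$ may ignore the letters below and identify a block with its set of stars.

### 4.1 Blocks

In §§4.1–4.2 we work in $\mathsf{RCA}_0$. Fix $n,d\ge1$ and a finite alphabet $\Gamma\supseteq\{0,1\}$. None of these need be standard. Define the set $\mathcal L_q$ of *letters* at position $q$ in one of two ways:

- *tree case:* all functions $\Gamma^q\to\Gamma$;
- *word case:* the constant functions and the projections $\Gamma^q\to\Gamma$.

We regard $\mathcal L_q$ as a subset of $\mathcal L_{q+1}$.

A *block* on $[y,z)$ is a string $u=(u_q)_{y\le q<z}$ with $u_q\in\mathcal L_q\cup\{*\}$. View it as a system of equations with solution set
$$[u]=\{v\in\Gamma^z: v_q=u_q(v{\restriction}q)\text{ for all }q\in[y,z)\text{ with }u_q\ne *\}.$$
Two blocks on the same interval are *equivalent* if they have the same solution set. Equivalent blocks have the same stars, since $u_q=*$ exactly when two solutions first differ at $q$. Equivalence is preserved by concatenation and by taking initial segments. A colouring of blocks is *invariant* if it respects equivalence.

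A *word* is a block starting at $0$. An *$n$-word* is a word that has exactly $n$ stars and ends in a star. A *specialization* of a block is obtained by replacing some of its stars by letters.

A *labelled block* carries a labelling of its set of stars by numbers below $d$. An *$i$-block* is a labelled block with at least one star and all labels at least $i$. For adjacent labelled blocks, $G\circ_l F$ is their concatenation, with label $l$ between the last star of $G$ and the first star of $F$. If $G$ has no stars, $l$ is ignored.

Let $u$ be a specialization of a labelled block $F$, with at most $n$ stars, at positions $\bar p$. Its *shape* is $(|\bar p|,\lambda(\bar p))$. Let $\mathrm{Sh}$ be the finite set of all possible shapes. Given a colouring $\chi$ of unlabelled blocks, call $F$ *$\chi$-canonical* if specializations of $F$ with the same shape have the same colour.

### 4.2 Large families

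A set $\mathcal H$ of $i$-blocks starting at $y$ is **$k$-large at $(y,i)$** if it satisfies two conditions.

- **(L1)** If $F\rho\in\mathcal H$ and $\rho$ is star-free, then $F\in\mathcal H$.
- **(L2)** For every $s>y$ there is an invariant $k$-colouring $\chi$ of the blocks on $[y,s)$ such that every $\chi$-canonical $i$-block on $[y,s)$ belongs to $\mathcal H$.

Largeness is a $\Pi^0_1$ property.

**Lemma 3.** Every large family is nonempty.

*Proof.* Let $\mathcal H$ be $k$-large at $(y,i)$. Choose $s$ so that $s-y$ is a Hales–Jewett number for the alphabet $\mathcal L_y$ and $k$ colours, and take $\chi$ from (L2). Among the blocks on $[y,s)$ with all symbols in $\mathcal L_y$ there is a monochromatic combinatorial line.

Let $p$ be its first moving position. Define $F$ by putting a star at $p$, the projection to coordinate $p$ at the other moving positions, and the fixed letters of the line elsewhere.

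Suppose the star is replaced by $\varphi\in\mathcal L_p$. Substituting the letters at positions in $[y,p)$ into $\varphi$ gives a letter $\varphi'\in\mathcal L_y$. The specialization is then equivalent to the point of the line given by $\varphi'$. So all star-free specializations of $F$ have the same colour. Since $F$ has just one star, it is a $\chi$-canonical $i$-block, and $F\in\mathcal H$. ∎

For $i<d$, a *potential at $(y,i)$* is a bounded function $\kappa$ from the $i$-blocks starting at $y$ to $\mathbb N$ such that
$$\kappa(G)\le\kappa(G\rho)\qquad\text{and}\qquad\kappa(G)\le\kappa(G\circ_iF)$$
whenever $\rho$ is star-free and $F$ is an $(i+1)$-block.

Given $\mathcal H$, $\kappa$ and $z>y$, let $\mathcal H[z]$ consist of the $(i+1)$-blocks $F$ starting at $z$ for which some $i$-block $G$ on $[y,z)$ satisfies
$$G\circ_iF\in\mathcal H\qquad\text{and}\qquad\kappa(G\circ_iF)=\kappa(G).$$
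The stem $G$ is allowed to depend on its continuation $F$. This is what keeps the following argument within $\Sigma^0_1$-induction.

**Lemma 4.** Let $i<d$, let $\mathcal H$ be $k$-large at $(y,i)$, and let $\kappa$ be a potential at $(y,i)$. Then there are arbitrarily large $z$ such that $\mathcal H[z]$ is $k'$-large at $(z,i+1)$ for some $k'$.

*Proof.* Every $\mathcal H[z]$ satisfies (L1). Indeed, if $G$ witnesses $F\rho\in\mathcal H[z]$, then $G\circ_iF\in\mathcal H$ and
$$\kappa(G)\le\kappa(G\circ_iF)\le\kappa(G\circ_iF\rho)=\kappa(G).$$

Let $c$ bound $\kappa$. By the finite Ramsey theorem, choose $N$ with the following property: for any colouring of the subsets of $[0,N)$ of size at most $n$ with $(k+1)^{|\mathrm{Sh}|^n}$ colours, there is a set of size $c+2$ on which the colour depends only on cardinality. Let $B(z)$ be the number of blocks on $[y,z)$, and put
$$k(z)=k^{B(z)|\mathrm{Sh}|^N}.$$

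Suppose there is $y_0>y$ such that, for every $z\ge y_0$, the family $\mathcal H[z]$ fails (L2) with $k(z)$ colours. Each failure is a $\Sigma^0_1$ statement. By $\Sigma^0_1$-induction we obtain $y_0<y_1<\dots<y_N$ such that, for every $t<N$:

> $(\dagger)$ Every invariant $k(y_t)$-colouring of the blocks on $[y_t,y_{t+1})$ has a canonical $(i+1)$-block on that interval which is not in $\mathcal H[y_t]$.

Take $\chi$ from (L2) for $\mathcal H$ on $[y,y_N)$. Fix a star-free block $o$ on $[y,y_0)$.

*Step 1: choose blocks from right to left.* We define $(i+1)$-blocks $F_t$ on $[y_t,y_{t+1})$ for $t=N-1,\dots,0$. Once $F_t$ is defined, let $r_t(\sigma)$ be its least specialization of shape $\sigma$, for each shape $\sigma$ realized in $F_t$.

Suppose $F_{t+1},\dots,F_{N-1}$ are defined. Colour a block $u$ on $[y_t,y_{t+1})$ by the function
$$(v,\sigma_{t+1},\dots,\sigma_{N-1})\longmapsto\chi\bigl(v\,u\,r_{t+1}(\sigma_{t+1})\cdots r_{N-1}(\sigma_{N-1})\bigr),$$
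where $v$ ranges over all blocks on $[y,y_t)$ and the $\sigma$'s over realized shapes. This colouring is invariant and has at most $k(y_t)$ colours. By $(\dagger)$, choose $F_t\notin\mathcal H[y_t]$ canonical for it.

Let each $u_t$ be a specialization of $F_t$ with at most $n$ stars. Then $\chi(o\,u_0\cdots u_{N-1})$ depends only on the shapes of $u_0,\dots,u_{N-1}$. To see this, replace $u_{N-1},u_{N-2},\dots,u_0$ in turn by the representatives of their shapes. No replacement changes the colour.

*Step 2: remove the dependence on the indices.* Colour $\{t_1<\dots<t_m\}\subseteq[0,N)$, for $m\le n$, by the following partial function from $\mathrm{Sh}^m$ to $k$. It sends $(\sigma_1,\dots,\sigma_m)$ to the value of $\chi$ obtained when each $u_{t_a}$ has shape $\sigma_a$ and all other $u_t$ are star-free. It is undefined if some $\sigma_a$ is not realized in $F_{t_a}$. By the choice of $N$, there is a homogeneous set $e_0<\dots<e_{c+1}$.

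For $j\le c+1$, form an $i$-block $E_j$ on $[y,y_N)$ as follows. Start with $o$. Use $F_{e_0},\dots,F_{e_j}$ on their intervals, and the star-free representative of $F_t$ on each other interval. Give label $i$ to the gaps between successive blocks $F_{e_a}$.

We claim that $E_j$ is $\chi$-canonical. For two of its stars, $\lambda$ equals $i$ if they lie in different blocks $F_{e_a}$, and exceeds $i$ otherwise. So cutting the shape of a specialization at the entries equal to $i$ recovers, in order, the shapes of its pieces that contain stars. By Step 1 and homogeneity, these shapes determine its colour. This proves the claim, so $E_j\in\mathcal H$.

*Step 3: count.* Let $E'_j$ be $E_j$ cut at the end of $F_{e_j}$. By (L1), $E'_j\in\mathcal H$. For $j\ge1$ we have
$$E'_j=G_j\circ_iF_{e_j},\qquad G_j=E'_{j-1}\rho_j,$$
with $\rho_j$ star-free. Since $F_{e_j}\notin\mathcal H[y_{e_j}]$,
$$\kappa(E'_j)>\kappa(G_j)\ge\kappa(E'_{j-1}).$$
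Thus $\kappa(E'_{c+1})>c$, a contradiction. ∎

### 4.3 Infinite canonical words

Let $(M,\mathcal X)\models\mathsf{WKL}_0^*+\neg\mathsf I\Sigma^0_1$, and fix $D,d$ as in (F3). Call $Z\subseteq M$ *low* if every $\Sigma_1(Z)$-definable subset of $M$ belongs to $\mathcal X$. In that case $\Sigma_2(Z)$ formulas are $\Sigma^0_1$ over $\mathcal X$. Hence the $\Delta_1(Z)$ sets form a model of $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$, in which we can apply Lemmas 3 and 4.

Let $f$ be a $k$-colouring of $n$-words, and let $\pi:[0,d)^{n-1}\to k$. A finite or infinite labelled word $W$ *obeys $\pi$* if $f(u)=\pi(\lambda(\bar p))$ whenever $u$ is an $n$-word, with stars $\bar p$, that specializes an initial segment of $W$.

**Theorem 5.** Let $Z$ be low, let $n,k\in M$ be positive, and let $f$ be an invariant $\Delta_1(Z)$ colouring of the $n$-words with $k$ colours. There are a $\Sigma^0_1$ cut $I<d$ of $(M,\mathcal X)$ and an $M$-finite $\pi:[0,d)^{n-1}\to k$ with the following property.

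For every $M$-finite $L\subseteq[0,d)$ with $L\cap I$ cofinal in $I$, there is an infinite labelled word $W$ such that:

1. $W$ obeys $\pi$;
2. $W$ has infinitely many stars, and their labelling is divergent with all labels in $L$;
3. $Z\oplus W$ is low.

*Proof.* Fix a $\Delta_1(Z)$ relation $\theta(e,V)$ between numbers and finite labelled words, preserved under extension of $V$, such that
$$(Z\oplus W)'=\{e:\exists s\ \theta(e,W{\restriction}s)\}.$$

*Pruning.* For a labelled block $G$ and $L\subseteq[0,d)$, define $G^L$ as follows. Keep a star $p$ if $\lambda(p,p')\in L$ for all later stars $p'$ of $G$. Replace the other stars by the constant letter $0$, and restrict $\lambda$ to the stars kept.

The last star is always kept, and all labels of $G^L$ lie in $L$. If $\rho$ is star-free, $G$ is an $i$-block, $F$ is an $(i+1)$-block and $i\in L$, then
$$(G\rho)^L=G^L\rho,\qquad(G\circ_iF)^L=G^L\circ_iF^L.\tag{1}$$
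The second identity holds because $\lambda(p,p')=i$ for all stars $p$ of $G$ and $p'$ of $F$.

*Potentials.* For an $i$-block $G$ starting at $y$, let $K_{y,i}(G)$ be the set of tuples $(L,V,l,e)$ such that

- $i\in L\subseteq[0,d)$, $V$ is a labelled word of length $y$, $l<d$ and $e<y$;
- $\theta(e,V\circ_lG^L)$ holds.

These tuples range over a fixed finite set. By (1), $K_{y,i}(G)$ is contained in both $K_{y,i}(G\rho)$ and $K_{y,i}(G\circ_iF)$. So $\kappa_{y,i}=|K_{y,i}|$ is a potential at $(y,i)$.

*Iteration.* Let $\mathcal H_0$ be the set of $0$-blocks starting at $0$ that obey some $\pi$. It is $k$-large at $(0,0)$. For (L2), colour a word with exactly $n$ stars by cutting it after its last star and applying $f$, and give all other words colour $0$.

Put $z_0=0$ and $k_0=k$. Given the *state* $(z_0,k_0,\dots,z_i,k_i)$, let $(z_{i+1},k_{i+1})$ be the pair with least code such that:

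- $z_{i+1}$ exceeds the code of that state, and $[z_i,z_{i+1})$ meets $D$;
- $\mathcal H_{i+1}:=\mathcal H_i[z_{i+1}]$, formed using $\kappa_{z_i,i}$, is $k_{i+1}$-large at $(z_{i+1},i+1)$.

We check that this recursion can be carried out in $\mathcal X$. Unwinding the definition, a $j$-block $F$ starting at $z_j$ belongs to $\mathcal H_j$ exactly when there are $i$-blocks $G_i$ on $[z_i,z_{i+1})$, for $i<j$, such that the blocks $F_j=F$ and $F_i=G_i\circ_iF_{i+1}$ satisfy
$$F_0\in\mathcal H_0,\qquad K_{z_i,i}(F_i)=K_{z_i,i}(G_i)\quad(i<j).\tag{2}$$
This condition is $\Delta_1(Z)$ uniformly in the state. So largeness of $\mathcal H_j$ is uniformly $\Pi_1(Z)$, and the set of states belongs to $\mathcal X$.

A state with last index $i$ has $i\le|D\cap[0,z_i)|<d$. By Lemma 4, every state therefore has a successor. So the indices reached form a $\Sigma^0_1$ cut $I<d$.

The $z_i$ for $i\in I$ are cofinal in $M$. Otherwise the states would form a bounded member of $\mathcal X$, and there would be a longest one. It follows by $\Delta^0_1$-comprehension that $\{(i,z_i):i\in I\}\in\mathcal X$.

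*Compactness.* Let $U(\pi,L)$ consist of the finite labelled words $V$ that obey $\pi$, have all labels in $L$, and satisfy the following for each $i\in L\cap I$ with $z_{i+1}\le|V|$:

- (a) $V$ has a star in $[z_i,z_{i+1})$;
- (b) $\lambda(p,p')=i$ for all stars $p\in[z_i,z_{i+1})$ and $p'\ge z_{i+1}$;
- (c) for all $e<z_i$, if $\theta(e,V)$ then $\theta(e,V{\restriction}z_{i+1})$.

Each $U(\pi,L)$ is a tree with elementarily bounded branching. These trees belong to $\mathcal X$ uniformly in $\pi$ and $L$.

Given $s$, choose $j\in I$ with $z_j\ge s$. By Lemma 3, $\mathcal H_j$ is nonempty, so there are $G_i,F_i$ as in (2). Let $F_0$ obey $\pi$. We claim that $F_0^L\in U(\pi,L)$ for every $L$.

The word $F_0^L$ obeys $\pi$, because it is a specialization of $F_0$ with the restricted labelling. It suffices for our purpose to treat its initial segment of length $z_j$, so we verify (a)–(c) for $i\in L$ with $i<j$, and use the claim only for that segment. Whether a star is kept depends only on the later stars. So by (1),
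$$F_0^L=V\circ_lF_i^L=V\circ_l\bigl(G_i^L\circ_iF_{i+1}^L\bigr)$$
for $V=F_0^L{\restriction}z_i$ and some $l$. This gives (a) and (b). Also $V\circ_lG_i^L=F_0^L{\restriction}z_{i+1}$, so the equality in (2) gives (c). Hence $F_0^L{\restriction}z_j\in U(\pi,L)$.

Thus for every $s$ there is a $\pi$ such that every $U(\pi,L)$ has a node of length $s$. This property of $(\pi,s)$ is $\Delta^0_1$ in $\mathcal X$ and is preserved when $s$ decreases. There are only boundedly many $\pi$. By $\mathsf B\Sigma^0_1$, a single $\pi$ works for all $s$. Fix it.

Let $L\cap I$ be cofinal in $I$, and let $W\in\mathcal X$ be a path through $U(\pi,L)$. Then $W$ obeys $\pi$ and has labels in $L$. By (a), its stars are unbounded. By (b), $\mu(p)=i$ for stars $p\in[z_i,z_{i+1})$ with $i\in L\cap I$, so the labelling is divergent.

Finally, by (c), for any $i\in L\cap I$ with $z_i>e$,
$$e\in(Z\oplus W)'\iff\theta(e,W{\restriction}z_{i+1}).$$
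So $(Z\oplus W)'$ is $\Delta^0_1$ in $\mathcal X$, and $Z\oplus W$ is low. ∎

## 5. Proof of Theorem C

By (F1), choose a countable $(M,\mathcal X)\models\mathsf{WKL}^*_0$ containing the $\Delta_2(A)$ sets. Then $A$ is low, and $I_0$ is a proper $\Sigma^0_1$ cut of $(M,\mathcal X)$. Fix $D,d$ as in (F3). We use Theorem 5 with three choices of $L$.

**(i)** For arbitrary $n,k\in M$, take $L=[0,d)$. On $W$, the colour depends only on $\lambda(\bar p)$.

**(ii)** For $n=k=2$, take a colour class $L$ of $\pi$ that meets $I$ cofinally. On $W$, the colour is constant.

**(iii)** Suppose that $I_0\to(I_0)^m_k$ for all standard $m,k$. By (F3), the cut $I$ has the same property. For standard $n\ge2$ and $k$, colour $\{l_1<\dots<l_{n-1}\}\subseteq[0,d)$ by the function
$$(j_1,\dots,j_{n-1})\mapsto\pi(l_{j_1},\dots,l_{j_{n-1}}).$$
The number of colours is standard. Take an $M$-finite homogeneous set meeting $I$ cofinally, and delete its $n-1$ largest elements to obtain $L$. The entries of any tuple in $L^{n-1}$ form an initial segment of an $(n-1)$-subset of the homogeneous set. So on $W$ the colour depends only on $\operatorname{tp}\lambda(\bar p)$.

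Build a chain $A=Z_0\le_TZ_1\le_T\cdots$ of low sets. At each step, either add a path through a tree by (F2), or apply Theorem 5 to the current $Z_j$ and add a word of one of the available kinds. Since $M$ is countable, we can arrange that every instance that is $\Delta_1$ in some $Z_j$ is eventually treated in every applicable way.

Let $\mathcal S$ consist of the sets that are $\Delta_1$ in some $Z_j$. Then $(M,\mathcal S)\models\mathsf{WKL}_0+\mathsf B\Sigma^0_2$. We verify the other principles in this model.

**$\mathsf{ART}$ and $\mathsf{RT}^2_2$.** A colouring of $[\mathbb N]^n$ induces an invariant colouring of $n$-words through their stars. So (ii) gives $\mathsf{RT}^2_2$, and (i) gives $\mathsf{ART}$ with $\ell=d^{n-1}$. For $n\ge2$ this $\ell$ is nonstandard, as it must be by [MY].

**$\mathsf{FS}$, $\mathsf{TS}$ and $\mathsf{RRT}$.** Let $g$ assign to each $\bar x\in[\mathbb N]^n$ a finite set of size at most $b$, where $b\ge1$. We find an infinite $H$ with
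$$g(\bar x)\cap H\subseteq\bar x\qquad\text{for all }\bar x\in[H]^n.\tag{3}$$

Colour $\bar y=\{y_0<\dots<y_n\}$ by $\{j:y_j\in g(\bar y\setminus\{y_j\})\}$. By (i), there is an infinite set $X$, with labels below $d$, on which this colour depends only on $\lambda(\bar y)$.

Cut $X$ into consecutive groups of $b+1$ elements. By $\mathsf B\Sigma^0_2$, infinitely many groups have the same least internal label $l$. Keep every second one of these, so that the label $l$ occurs between any two kept groups. Then $\lambda(x,y)$, for $x<y$ in different kept groups, depends only on the two groups.

Let $H$ be the set of minima of the kept groups. Suppose that $\bar y\subseteq H$ and $y_j\in g(\bar y\setminus\{y_j\})$. Replacing $y_j$ by any member of its group leaves $\lambda(\bar y)$ unchanged. So all $b+1$ members of that group lie in $g(\bar y\setminus\{y_j\})$, which is impossible. This proves (3).

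Taking $g(\bar x)=\{f(\bar x)\}$ gives $\mathsf{FS}$. Removing one element from a free set gives a thin set, so $\mathsf{TS}$ holds. For $\mathsf{RRT}$, let $g(\bar x)$ be the union of the $n$-sets that have the same colour as $\bar x$ and a smaller code. These unions have bounded size, and (3) makes the colouring injective on $[H]^n$.

**$\mathsf{CSL}^1_2$.** Use the word case. Following projections backwards turns a word into an ordinary variable word, whose variables first occur at the stars. Equivalent words give the same variable word. Deleting the last symbol of a 2-word therefore turns an instance of $\mathsf{CSL}^1_2$ into an invariant colouring of 2-words.

Take $W$ from (ii), and number its stars from $0$. For a 1-variable word $v$, cut $W$ after star number $|v|$. Keep that star and the star corresponding to the first variable occurrence in $v$. Replace the other stars, as $v$ prescribes, by constants or by the projection to the first kept star. This 2-word represents $W[v]$, so $W$ gives a solution. A one-letter alphabet is handled by adding a second letter and then identifying the two.

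**$\mathsf{MTT}^2_2$ and $\mathsf{TT}^2_2$.** For $|\Gamma|=1$, the first statement is $\mathsf{RT}^2_2$. Otherwise use the tree case. A word $u$ determines the strong subtree $\bigcup\{[u{\restriction}p]:u_p=*\}$, and equivalent words determine the same subtree.

Consider a height-2 strong subtree of the subtree determined by $W$. Let its root be $x$, of length $p$, and its other nodes $y_a\supseteq xa$, of length $p'$. Cut $W$ after position $p'$. Replace each star $q<p$ by the constant $x(q)$, and each star $q$ with $p<q<p'$ by the letter $v\mapsto y_{v_p}(q)$. The resulting 2-word determines the given subtree. So (ii) yields $\mathsf{MTT}^2_2$.

Given an instance $f$ of $\mathsf{TT}^2_2$, colour the strong subtree $\{x,y_0,y_1\}$ by $f(x,y_0)$. Identify a homogeneous strong subtree with $2^{<\mathbb N}$. Its nodes of the form $0a_10a_2\cdots0a_m$ form a solution.

So $(M,\mathcal S)\models\mathsf T$. For the conservation claim, take a countable model of $\mathsf{RCA}_0+\mathsf B\Sigma^0_2+\neg\mathsf I\Sigma^0_2$ in which a $\Pi^1_1$ sentence fails. Apply the construction to the join of a counterexample and a set witnessing $\neg\mathsf I\Sigma^0_2$. This proves part 1.

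**Tame statements.** Suppose (iii) is available. Let $\mathsf{RT}^n_k(\mathcal V,\mathcal W)$ be tame, and let $f$ avoid $\mathcal V$. By (iii), $f(\bar x)=\eta(\operatorname{tp}\lambda(\bar x))$ on some infinite set $X$ with a divergent labelling, for some $\eta$.

By Lemma 1, the patterns of standard size occurring on $X$ are exactly the $\eta$-patterns. None of them is in $\mathcal V$. By tameness none is in $\mathcal W$, so $X$ is a solution. Thus $(M,\mathcal S)\models\mathsf T^+$.

**The converse in part 2.** Suppose that $A\in\mathcal S$ and $(M,\mathcal S)\models\mathsf T^+$. Take the labelling and the cut $J$ from Lemma 2. Both $I_0$ and $J$ are $\Sigma^0_1$ cuts in the model formed by the $\Delta^0_2$-definable sets. By (F3), it suffices to prove $J\to(J)^m_k$.

Let $c:[d']^m\to k$ be $M$-finite, with $d'>J$. By extending $c$, we may assume that $d'$ exceeds all labels. Colour $\bar x\in[M]^{m+1}$ by $\operatorname{tp}\lambda(\bar x)$, together with $c(\lambda(\bar x))$ when $\lambda(\bar x)$ is strictly increasing.

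For every standard $k'$, the statement $\mathsf{RT}^{m+1}_{k',\operatorname{Fub}(m)}$ is tame, since an $\eta$-pattern uses at most $\operatorname{Fub}(m)$ colours. So some infinite $H\in\mathcal S$ has at most $\operatorname{Fub}(m)$ colours. By Lemma 1, all $\operatorname{Fub}(m)$ types occur on $H$. Hence each type carries exactly one colour.

If $\mu$ is strictly increasing on $\bar x\subseteq H$, then $\lambda(\bar x)=(\mu(x_1),\dots,\mu(x_m))$. Thus $\mu[H]$ is a cofinal $c$-homogeneous subset of $J$. Since $\mu$ is nondecreasing and $\Delta^0_2$, both $\mu[H]$ and $J\setminus\mu[H]$ are $\Sigma^0_2$. By (F3), $\mu[H]=L\cap J$ for an $M$-finite $L$, as required. ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem A.** Suppose a $\forall\Pi^0_4$ sentence is unprovable in $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$. Then there are an $\aleph_1$-saturated $(N,A)\models\mathsf B\Sigma_2(A)$ and $p\in N$ witnessing its negation:
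$$(N,A)\models\forall x\,\exists y\,\forall z\ \psi(p,x,y,z,A),\tag{4}$$
where $\psi$ is bounded. We find a cut of $N$ that satisfies (4) and to which Theorem C(2) applies.

Let $h(u)$ be the least $v>2^u$ such that

- $\forall x\le u\,\exists y\le v\,\forall z\ \psi(p,x,y,z,A)$;
- every program with index at most $u$ that halts with oracle $A$ does so within $v$ steps.

Such a $v$ exists by $\mathsf B\Sigma_2(A)$. The conditions are $\Pi_1(A)$ and upward closed in $v$. So there is a least one, and the graph of $h$ is the conjunction of a $\Pi_1(A)$ and a $\Sigma_1(A)$ formula.

Choose a nonstandard $a_0>p$, put $a_{i+1}=h(a_i)$ for $i\in\omega$, and let
$$M=\{x\in N:x<a_i\text{ for some }i\in\omega\}.$$
This cut is closed under exponentiation, and it is proper by saturation. By the second condition on $h$, the structure $(M,A\cap M)$ is $\Sigma_1$-elementary in $(N,A)$. By the first, it satisfies (4).

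It also satisfies $\mathsf B\Sigma_2$. Suppose $\forall x<a\,\exists y\,\rho(x,y)$ holds in $M$, where $\rho$ is $\Pi_1(A)$. In $N$, the $\Pi_1(A)$ condition $\forall x<a\,\exists y<b\ \rho(x,y)$ holds for every $b>M$. So the least $b$ satisfying it lies in $M$, and by elementarity this $b$ is a bound in $M$.

Consider the $\Sigma_2$ formula in $i$ saying that there is a sequence $c_0,\dots,c_i$ with $c_0=a_0$ and $c_{j+1}=h(c_j)$ for all $j<i$. It defines $\omega$ in $M$, since the code of such a sequence of nonstandard length would bound all the $a_j$.

By saturation, every subset of $\omega$ is coded in $N$. Truncating the code shows that it is coded in $M$. Ramsey's theorem in the metatheory now gives $\omega\to(\omega)^m_k$ in $M$ for all standard $m,k$.

Because $\omega$ is definable, these properties are first-order. They pass to a countable elementary substructure of $(M,A\cap M)$ containing $a_0$ and $p$. By Theorem C, that substructure expands to a model of $\mathsf T^+$, in which (4) still holds. So $\mathsf T^+$ does not prove the given sentence.

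The remaining claims follow from two classical theorems: $\mathsf B\Sigma^0_2$ is $\forall\Pi^0_3$-conservative over $\mathsf{RCA}_0$ (Paris, Friedman), and $\mathsf{RCA}_0$ is $\Pi_2$-conservative over $\mathsf{PRA}$ (Parsons, Friedman). See [HP, PY]. ∎

**Proof of Theorem B.** Theorem A gives (1)⇒(2). Since $\mathsf I\Sigma_2$ proves that the Ackermann function is total, (2)⇒(3).

Suppose $\mathsf P=\mathsf{RT}^n_k(\mathcal V,\mathcal W)$ is not tame. Choose $\eta$ such that $\mathcal W$ contains an $\eta$-pattern and $\mathcal V$ contains none. In a model of $\mathsf{RCA}_0+\neg\mathsf I\Sigma^0_2$, take the labelling from Lemma 2 and put $f(\bar x)=\eta(\operatorname{tp}\lambda(\bar x))$. Then $f$ avoids $\mathcal V$. By Lemma 1, every infinite set contains every $\eta$-pattern. So $\mathsf P$ fails in this model, which proves (3)⇒(1).

For $\mathsf{RT}^n_{k,\ell}$, take $\mathcal V=\emptyset$, and let $\mathcal W$ consist of the patterns on at most $n(\ell+1)$ points that use more than $\ell$ colours. If $\ell\ge\operatorname{Fub}(n-1)$, no $\eta$-pattern lies in $\mathcal W$. Otherwise choose $\eta$ taking $\ell+1$ values. Concatenating label sequences of all types gives an $\eta$-pattern with $\ell+1$ colours. A suitable restriction of it is an $\eta$-pattern in $\mathcal W$. ∎

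## 7. Proof of Theorem D

Let $\psi(e,w,v)$ be a universal $\Sigma_1$ formula, and regard $w$ as a pair. Let $g(e,t)$ be the first coordinate of the least $w\le t$ such that $\forall v\le t\ \psi(e,w,v)$, or $0$ if there is none. Provably in $\mathsf I\Sigma_1$, the function $g$ is total and computable from $0'$. Our $\Pi_5$ sentence is
$$\mathsf{NS}:\qquad\forall a\,\exists y\,\forall e<a\,\forall s\,\exists t>s\ \ g(e,t)\ne y.$$
Its negation says that, for some $a$,
$$\text{every number equals }\lim_t g(e,t)\text{ for some }e<a.\tag{5}$$

### 7.1 $\mathsf I\Sigma_2$ does not prove $\mathsf{NS}$

There is a nonstandard model of $\mathsf I\Sigma_2$ in which every element is $\Sigma_3$-definable without parameters [HP, Theorem IV.1.33]. In it, each $y$ is the unique $x$ satisfying $\exists u\,\forall v\ \psi(e,\langle x,u\rangle,v)$, for some standard $e$.

By $\mathsf I\Sigma_2$, there is a least $w$ with $\forall v\,\psi(e,w,v)$. Its first coordinate is $y$. By $\mathsf B\Sigma_2$, all smaller $w$ have counterexamples below a common bound. Hence $\lim_tg(e,t)=y$. So (5) holds for any nonstandard $a$.

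### 7.2 $\mathsf{RCA}_0+\mathsf{TT}^2_2$ proves $\mathsf{NS}$

We need a finite fact: *given $m$ finite antichains of binary strings, each of size at least $m$, one can choose pairwise incomparable representatives.* To prove it, choose a longest string in their union as the representative of an antichain containing it. This string is comparable with at most one member of each other antichain. Delete those members and apply induction.

Now $\mathsf{TT}^2_2$ implies $\mathsf{RT}^2_2$, and hence $\mathsf B\Sigma^0_2$. Assume (5). We first show that $0'$ exists.

Let $\tau(s)$ be the largest $x\le s$ such that the stage-$s$ enumeration of $0'$ is correct below $x$. The function $\tau$ is nondecreasing, unbounded and computable from $0'$. The relation $\tau(s)\ge x$ is $\Pi_1$.

For each $t$, consider those $e<a$ for which $g(e,t)$ codes an antichain of size $2a$. Apply the finite fact, listing each of these antichains twice. This gives two members $\rho^t_{e,0}$ and $\rho^t_{e,1}$ of each, with all the chosen strings pairwise incomparable. Take the least such choice.

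Define $c:2^{<\mathbb N}\to2$ by letting $c(x)=1$ exactly when $x$ extends some $\rho^{\tau(|x|)}_{e,1}$. By incomparability, for both $j<2$,
$$x\supseteq\rho^{\tau(|x|)}_{e,j}\ \Longrightarrow\ c(x)=j.\tag{6}$$

The colouring $c$ is computable from $0'$, so $c(x)=\lim_sc_s(x)$ for a computable 2-valued approximation. Apply $\mathsf{TT}^2_2$ to $f(x,y)=c_{|y|}(x)$, obtaining a homogeneous copy $S$ of $2^{<\mathbb N}$, of colour $j$ say. Every node of $S$ has arbitrarily long extensions in $S$. So $c$ is constantly $j$ on $S$.

Choose an antichain $Y\subseteq S$ of size $2a$. By (5), there are $e<a$ and $s_0$ such that $g(e,\tau(s))$ codes $Y$ for all $s\ge s_0$. Let $h(s)$ be the least $s'>s$ such that every member of $Y$ has an extension in $S$ with length in $[s,s']$. The function $h$ is total and computable from $S$.

For $s\ge s_0$ we have $\tau(h(s))>\tau(s)$. Otherwise $\tau$ is constant on $[s,h(s)]$. Then, by (6), the member $\rho^{\tau(s)}_{e,1-j}$ of $Y$ has an extension in $S$ of colour $1-j$, which is impossible.

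The iterates of $h$ exist by primitive recursion. By $\Pi^0_1$-induction, $\tau(h^x(s_0))\ge x$ for all $x$. Thus $0'$ is computable from $S$, and so it exists.

Now $g$ is a set, so $\forall t\ge s\ g(e,t)=y$ is a $\Pi^0_1$ condition. By (5) and $\mathsf B\Sigma^0_2$, there is a single $t$ such that every $y\le a$ equals $g(e,t)$ for some $e<a$. This contradicts the finite pigeonhole principle.

### 7.3 $\mathsf{RCA}_0+\mathsf B\Sigma^0_2+\mathsf{TS}^3$ proves $\mathsf{NS}$

Assume (5). For each $t$, go through the codes $r=\langle e,i\rangle<t$ in increasing order. If $g(e,t)$ codes a set with more than $r$ elements, take its least element $x$ not yet taken for this $t$, and put $c(x,t)=i$. Let all other values of $c$ be $0$.

Again $c=\lim_sc_s$ for a computable approximation. Apply $\mathsf{TS}^3$ to the colouring $\{x<t<s\}\mapsto c_s(x,t)$. We obtain an infinite $H$ and an $i$ such that $c(x,t)\ne i$ for all $x<t$ in $H$.

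Choose a finite $Y\subseteq H$ with more than $\max_{e<a}\langle e,i\rangle$ elements. By (5), there is $e<a$ such that $g(e,t)$ codes $Y$ for all large $t$. For large $t\in H$, some $x\in Y$ then has $c(x,t)=i$, a contradiction.

Since $\mathsf{CSL}^1_2$ implies $\mathsf{TT}^2_2$ [LP], this completes the proof of Theorem D. ∎

## 8. What remains open

We have not axiomatized the full first-order parts of $\mathsf{TT}^2_2$ or $\mathsf{FS}$. By Theorems C and D, they go beyond $\mathsf B\Sigma_2$, but they impose no further condition on models of $\mathsf B\Sigma_2+\neg\mathsf I\Sigma_2$. We also leave open the exact strength of the non-tame statements that do not imply $\mathsf{ACA}_0$. The first case is whether $\mathsf{RT}^3_{3,2}$ is $\Pi_2$-conservative over $\mathsf I\Sigma_2$.

## References

- [Be] D. Belanger, *Conservation theorems for the cohesiveness principle*, preprint.
- [CGHJ] P. Cholak, M. Giusto, J. Hirst, C. Jockusch, *Free sets and reverse mathematics*, in Reverse Mathematics 2001, ASL, 2005.
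- [CJS] P. Cholak, C. Jockusch, T. Slaman, *On the strength of Ramsey's theorem for pairs*, J. Symb. Logic 66 (2001).
- [CM] C. T. Chong, K. J. Mourad, *The degree of a $\Sigma_n$ cut*, Ann. Pure Appl. Logic 48 (1990).
- [CP] P. Cholak, L. Patey, *Thin set theorems and cone avoidance*, Trans. Amer. Math. Soc. 373 (2020).
- [CSY] C. T. Chong, T. Slaman, Y. Yang, *The inductive strength of Ramsey's theorem for pairs*, Adv. Math. 308 (2017).
- [EHR] P. Erdős, A. Hajnal, R. Rado, *Partition relations for cardinal numbers*, Acta Math. Acad. Sci. Hungar. 16 (1965).
- [FKK] M. Fiori-Carones, L. Kołodziejczyk, K. Kowalik, *Weaker cousins of Ramsey's theorem over a weak base theory*, arXiv:2105.11190.
- [FKWY] M. Fiori-Carones, L. Kołodziejczyk, T. L. Wong, K. Yokoyama, *An isomorphism theorem for models of Weak König's Lemma without primitive recursion*, arXiv:2112.10876.
- [Há] P. Hájek, *Interpretability and fragments of arithmetic*, in Arithmetic, Proof Theory, and Computational Complexity, Oxford, 1993.
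- [Hi] J. Hirst, *Combinatorics in subsystems of second order arithmetic*, PhD thesis, Pennsylvania State University, 1987.
- [HP] P. Hájek, P. Pudlák, *Metamathematics of First-Order Arithmetic*, Springer, 1993.
- [Hw] Hwang, 2026; cited here from [P2], where it is reference 20.
- [KKY] L. Kołodziejczyk, K. Kowalik, K. Yokoyama, *How strong is Ramsey's theorem if infinity can be weak?*, arXiv:2011.02550.
- [LP] Q. Le Houérou, L. Patey, *$\Pi^0_4$ conservation of a Carlson–Simpson lemma for 1-variable words*, arXiv:2607.28116.
- [LPY] Q. Le Houérou, L. Patey, K. Yokoyama, *$\Pi^0_4$ conservation of Ramsey's theorem for pairs*, J. Lond. Math. Soc. 113 (2026); corrected version, arXiv:2404.18974.
- [MY] Y. Miyata, K. Yokoyama, *Thin set theorem for arbitrarily many colors implies bounding*, arXiv:2608.25339.
- [P1] L. Patey, *Ramsey-like theorems and moduli of computation*, arXiv:1901.04388.
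- [P2] L. Patey, *The first-order part of the Ordered Variable Word theorem*, arXiv:2610.27643.
- [PY] L. Patey, K. Yokoyama, *The proof-theoretic strength of Ramsey's theorem for pairs and two colors*, Adv. Math. 330 (2018).
- [Sh] S. Shelah, *Primitive recursive bounds for van der Waerden numbers*, J. Amer. Math. Soc. 1 (1988).
- [SS] S. Simpson, R. Smith, *Factorization of polynomials and $\Sigma^0_1$ induction*, Ann. Pure Appl. Logic 31 (1986).
- [Sun] M. Sun, *The finite cohesiveness principle*, arXiv preprint, March 2025.
- [Wa] W. Wang, *Some logically weak Ramseyan theorems*, Adv. Math. 261 (2014).
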